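\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial decay of correlations on every surface]{Polynomial decay of
correlations on every surface: a short proof with sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pesin, Senti and Shahidi that every
compact connected oriented surface carries an area preserving $C^{1+\beta}$
Bernoulli diffeomorphism with non-zero Lyapunov exponents, polynomial upper and
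lower bounds on correlations, the Central Limit Theorem, polynomial large
deviations, and a unique, exponentially mixing, measure of maximal entropy. We
obtain matching bounds $n^{-s}$ for any prescribed $s>0$. The proof rests on a
formula for the passage near a neutral fixed point and on a direct computation
of the area of cylinders.
\end{abstract}
\maketitle

\section{Introduction}

The smooth realization problem asks which ergodic properties a volume preserving
diffeomorphism of a prescribed manifold can have. The Bernoulli property with
non-zero Lyapunov exponents was realized by Katok \cite{K} on all surfaces and
by Dolgopyat and Pesin \cite{DP} in higher dimensions. Gerber and Katok
\cite{GK} found a second construction on surfaces, by slowing down a
pseudo-Anosov map near its singularities. Rates of mixing are harder to control.
For certain area preserving maps of the torus, a polynomial upper bound is due to
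Liverani and Martens \cite{LM} and sharp bounds to Eslami and Liverani \cite{EL}.

Pesin, Senti and Shahidi \cite{PSS} obtained polynomial upper and lower bounds,
together with limit theorems, on every surface. They slow down a toral
automorphism and represent it by the Young tower of \cite{PSZ}. They then bound
the return time by comparing solutions of differential equations and counting
elements of the tower, and finally transport the map through the sphere and the
disk to the given surface. Veconi \cite{V} removed the last step by starting from
a pseudo-Anosov map, but kept the tower and the estimates of the return time. In
both papers the upper and lower exponents differ.

Here we give a short proof in which the two exponents coincide and can be
prescribed. Our map is of the same kind as those in \cite{GK,V}, and we claim no
novelty for it. The simplification lies in its analysis, which has three steps.

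First, we slow down only inside the corner rectangles of a Markov partition, so
that the same partition serves the new map. A passage through such a rectangle is
described by one scalar equation. Hyperbolicity, distortion bounds and the exact
order of the return time are all read off from it (Lemma~\ref{branch}). A first
integral was used to compute passage times by Bruin and Terhesiu \cite{BT}.

Second, we parametrize an orbit segment by its initial ordinate and final
abscissa. These are Shilnikov's cross coordinates, or the implicit representation
of Palis and Yoccoz \cite{PY}. The area of a cylinder becomes the integral over a
rectangle of a function that nearly factors, and the Gibbs property of area
follows at once (Proposition~\ref{gibbs}). We need no invariant manifolds,
absolute continuity, topological conjugacy or Young tower, and we use no result
from \cite{PSS,PSZ,V}.

Third, one mixing estimate yields the statistical properties
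(Proposition~\ref{renewal}). It is a form of the renewal theorem of Sarig
\cite{S} and Gou\"ezel \cite{G1}, which we deduce in a few lines from Wiener's
lemma. For large deviations we follow Melbourne and Nicol \cite{MN,Me}, and for
the Central Limit Theorem we follow Gordin \cite{Go}.

Section 2 fixes notation. Section 3 states the theorem and compares it with the
statement in \cite{PSS}, which is inconsistent as printed and has to be amended.
The map is built in Section 4, the three steps occupy Sections 5--7, and Section 8
finishes the proof.

\section{Definitions and notations}

Let $M$ be a smooth compact connected oriented surface with area $m$, $m(M)=1$.
As in \cite{PSS} we take $M$ without boundary; for the other case see
Remark~\ref{boundary}. For $0<\rho\le1$ let $C^\rho$ be the space of
$\rho$-H\"older functions, with norm $\|\cdot\|_{C^\rho}$. The letters $C>0$ and
$0<\vartheta<1$ denote constants that may change from line to line, and
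$a\asymp b$ means $C^{-1}b\le a\le Cb$.

\subsection{Correlations}
For a map $f$ preserving $m$ we write $S_nh=\sum_{j<n}h\circ f^j$ and
\[
\Cor_n(h_1,h_2)=\int (h_1\circ f^n)\,h_2\,dm-\int h_1\,dm\int h_2\,dm .
\]
Given a finite set $Z\subset M$, let $\mathcal G$ be the class of $h\in C^\rho$
that vanish near $Z$. In the notation of \cite{PSS} this is
$\mathcal G(\{M_j\})$ for the exhaustion $M_j=Z\cup\{x:d(x,Z)\ge1/j\}$.

\subsection{The Central Limit Theorem}
A function $h$ of mean zero \emph{satisfies the CLT} if $S_nh/\sqrt n$ converges
in law to $N(0,\sigma^2)$, where
\begin{equation}\label{GK}
\sigma^2=-\int h^2\,dm+2\sum_{n\ge0}\int h\cdot h\circ f^n\,dm,
\end{equation}
and if $\sigma=0$ exactly when $h=g\circ f-g$ almost everywhere for some
measurable $g$. The same definitions apply to other invariant measures.

\section{Main Results}

\begin{thm}\label{main}
Let $s>0$, and let $0<\beta<1$ satisfy $\beta\le2/s$. There are an area preserving
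$C^{1+\beta}$ diffeomorphism $f$ of $M$ and a finite non-empty set $Z$ of fixed
points such that, for every $\rho$:
\begin{enumerate}
\item $(f,m)$ is Bernoulli;
\item $f$ has non-zero Lyapunov exponents $m$-almost everywhere;
\item for $h_1,h_2\in C^\rho$ and $n\ge1$,
\[
|\Cor_n(h_1,h_2)|\le C\|h_1\|_{C^\rho}\|h_2\|_{C^\rho}\,n^{-s},
\]
and there is a sequence $c_n$, with $c_n\asymp n^{-s}$ for large $n$, such that
for $h_1,h_2\in\mathcal G$,
\[
\Cor_n(h_1,h_2)=c_n\int h_1\,dm\int h_2\,dm+O(n^{-s-1});
\]
\item every $h\in\mathcal G$ of mean zero satisfies the CLT, and if $s>1$ so does
every $h\in C^\rho$ of mean zero;
\item for $h\in C^\rho$, $\varepsilon>0$, $n\ge1$ and any $q\ge1$ with $q\ne s$,
\[
m\Bigl(\Bigl|\frac1nS_nh-\int h\,dm\Bigr|>\varepsilon\Bigr)\le
C_q\|h\|_{C^\rho}^{2q}\,\varepsilon^{-2q}\,n^{-\min(q,s)},
\]
and if $|h(p)-\int h\,dm|>\varepsilon$ for some $p\in Z$, this measure is at least
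$C^{-1}n^{-s}$ for all large $n$;
\item $f$ has a unique measure of maximal entropy; it is Bernoulli, has non-zero
Lyapunov exponents, and has exponential decay of correlations and the CLT on
$C^\rho$.
\end{enumerate}
\end{thm}

The lower bound in (5) applies, for small $\varepsilon$, to all $h$ outside a
proper closed subspace of $C^\rho$, hence to an open and dense set.

\subsection*{Comparison with the theorem of Pesin, Senti and Shahidi}
Theorem 3.1 of \cite{PSS} has parameters $\frac19<\alpha<\frac14$ and
$0<\mu<\frac12$. They enter its conclusions only through
\[
\gamma=\frac1{2\alpha}+2^{\alpha-1}(1+\mu)+\frac{1-\mu}6,\qquad
\gamma'=\frac1{2\alpha}+\frac{1-\mu}{2^{\alpha+2}},
\]
which satisfy $2<\gamma'<\gamma<\gamma'+1$. Besides (1), (2), (6) and the CLT on
$C^\rho$, it asserts the following, where $b=\gamma'-2-\delta$ and $\delta>0$ is
small:
\begin{enumerate}
\item[(A)] $\Cor_n=O(n^{-(\gamma'-2)})$ on $C^\rho$;
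\item[(B)] $|\Cor_n|\ge C^{-1}n^{-(\gamma-2)}$ on $\mathcal G$ when
$\int h_1\int h_2>0$ (for large $n$);
\item[(C)] $\Cor_n=O(n^{-(\gamma-2)})$ on $C^\rho$ when $\int h_1=0$;
\item[(D)] large deviations have measure at most $C\varepsilon^{-2b}n^{-b}$;
\item[(E)] for an open and dense set of $h$ and small $\varepsilon$, they have
measure more than $n^{-b}$ infinitely often.
\end{enumerate}
Take $s=\gamma-2$ in Theorem~\ref{main}. This gives (1), (2), (6), (A), (B) and
(C) for all parameters. If $\gamma>3$, in particular if $\alpha\le\frac15$, it
also gives the CLT on $C^\rho$ and (D); for (D) take $q=\max(1,b)$ and recall that
$m\le1$. It gives (E) with any exponent larger than $\gamma-2$. Thus we depart
from the printed statement at three points.

(i) \emph{No map satisfies both} (C) \emph{and} (E) \emph{when $\gamma'<3$}, for
instance when $\alpha\ge\frac15$. Indeed, (C) and Chebyshev's inequality bound
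large deviations by $Cn^{-b'}$ for every $b'<\min(1,\gamma-2)$, and one can take
$b'>\gamma'-2$. So one of the two clauses must be changed, and
Theorem~\ref{main} allows either choice. The value $s=\gamma-2$ keeps (C). The
value $s=\gamma'-2$ gives (A), (B), (C) on $\mathcal G$, and (E) with the exponent
$\gamma'-2+\delta$, which is the exponent derived in \cite[\S10.4]{PSS}.

(ii) If $\gamma\le3$, then (B) prevents \eqref{GK} from converging absolutely for
$h-\int h$ whenever $h\in\mathcal G$ and $\int h\ne0$. In this range the printed
statement is false by (i). Here, as whenever $s\le1$, we prove the CLT only on
$\mathcal G$, and (D) with $\varepsilon^{-2q}$, $q>1$, in place of
$\varepsilon^{-2b}$.

(iii) In the criterion for $\sigma=0$ we take $g$ measurable, as in \cite{V},
rather than H\"older. The neutral fixed points force this. If $g$ is smooth off
$Z$ and equals $|z|^{-a}$ near $Z$ in the chart of Section 4, with $a>0$ small,
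then $g\circ f-g$ is H\"older. By ergodicity it is not the coboundary of a
continuous function.

\section{A slow down map of the surface}

\subsection{The linear model}
By a \emph{pseudo-Anosov map} we mean a homeomorphism $A$ of $M$, with a flat
metric and a finite non-empty invariant set $Z$, of the following kind. The flat
charts on $M\setminus Z$ differ by maps $(x,y)\mapsto\pm(x,y)+\text{const}$. Each
point of $Z$ is a cone point of angle $k\pi$ with $k\ge1$. In the charts,
$A(x,y)=\pm(\lambda x,\lambda^{-1}y)+\text{const}$ with $\lambda>1$.

Every $M$ carries such a map. On the torus take
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $Z=\{0\}$, so that
$k=2$. On the sphere take its quotient by $\pm\mathrm{Id}$, so that $k=1$ at four
points. In genus $g\ge2$ take a double cover of the torus branched over $2g-2$
rational points, so that $k=4$. There are finitely many such covers, so a power of
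the automorphism lifts.

The horizontal and vertical rays issuing from $Z$ are called \emph{prongs}. It is
classical that each prong is dense, that periodic points are dense, and that all
powers of $A$ are topologically transitive \cite[Expos\'e 9]{FLP}. We recall the
usual Markov partition.

\begin{lem}\label{markov}
After $A$ is replaced by a power, $M$ is a finite union of closed rectangles
$P_i=I_i\times J_i$ with disjoint interiors and the following properties.
\begin{enumerate}
\item Every prong is invariant, and the sides of the rectangles lie on prongs.
\item Write $i\to j$ if $\Int P_i\cap A^{-1}\Int P_j\neq\emptyset$. The closure
$P_{ij}$ of this set is a subrectangle of full height in $P_i$, and $AP_{ij}$ has
full width in $P_j$. The graph of arrows is strongly connected.
\item A rectangle meets $Z$ in at most one point, which is a corner. Call it
\emph{singular} if it does and \emph{regular} otherwise. No arrow joins two
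different singular rectangles, and $i\to i$ for some regular $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a power that preserves each prong and fixes a point outside $Z$. Take a
long initial segment of every prong. Prolong the vertical segments until they end
on horizontal ones, and then the horizontal ones until they end on vertical ones.
Since prongs are dense, the segments cut $M$ into rectangles, which are as small
as we wish. The map $A$ sends each vertical segment into itself and $A^{-1}$ does
the same to each horizontal one; this is the Markov property. Replacing the
vertical segments by their preimages makes each $P_{ij}$ connected. Transitivity
makes the graph strongly connected. The singular rectangles fill the quadrants at
the points of $Z$, and $A$ preserves each quadrant. So (3) holds when the
rectangles are small, the loop coming from the fixed point outside $Z$.
\end{proof}

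\subsection{The definition of the map}
Put $\kappa=1/(s+1)$. Fix $r_0>0$ such that $\lambda^2r_0$ is smaller than every
side of every singular rectangle. Fix a smooth non-increasing function
$\omega\colon(0,\infty)\to[1,\infty)$ with $\omega(u)=u^{-\kappa}$ for small $u$
and $\omega(u)=1$ for $u\ge r_0^2$. On the cone around each point of $Z$ consider
the flow
\begin{equation}\label{flow}
\dot x=\frac{x\log\lambda}{\omega(x^2+y^2)},\qquad
\dot y=-\frac{y\log\lambda}{\omega(x^2+y^2)} .
\end{equation}
Let $f$ be its time-one map within distance $\lambda r_0$ of $Z$, and let $f=A$
elsewhere. The two definitions match, because an orbit needs at least unit time to
move from distance $\lambda r_0$ to distance $r_0$.

The homeomorphism $A^{-1}\circ f$ preserves each quadrant and is supported in the
rectangles $P_{ee}$ with $e$ singular. Hence $fP_{ij}=AP_{ij}$ for every arrow,
and $f=A$ on $P_{ij}$ unless $i=j$ is singular.

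Let $\Omega$ equal $\omega(x^2+y^2)\,dx\wedge dy$ near $Z$ and $dx\wedge dy$
elsewhere. The flow \eqref{flow} is Hamiltonian for $\Omega$, with Hamiltonian
$xy\log\lambda$. So $f$ preserves $\Omega$.

\begin{prop}\label{smooth}
There is a smooth structure on $M$ in which $\Omega$ is a smooth area form and $f$
is a $C^{1+\beta}$ diffeomorphism. The identity map from the flat metric to any
smooth metric is H\"older.
\end{prop}

\begin{proof}
Keep the flat charts off $Z$. At a cone point of angle $k\pi$, with polar
coordinates $(r,\varphi)$, use the chart $z=r^{1-\kappa}e^{2i\varphi/k}$. It is a
H\"older function for the flat metric. Near $z=0$ the form
$\Omega=r^{1-2\kappa}dr\wedge d\varphi$ is a constant multiple of the Euclidean
area form, and
\[
xy=\tfrac12r^2\sin2\varphi=\tfrac12|z|^{2+2/s}\sin(k\arg z).
\]
So near $0$ the Hamiltonian vector field is smooth off $0$ and homogeneous of
degree $1+2/s$. It is therefore $C^{1+\beta}$, and so is its flow.
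\end{proof}

The new smooth surface has the same genus as the original one. By Moser's theorem
\cite{Mo}, some diffeomorphism between them carries the normalized form $\Omega$
to $m$. We make this identification from now on.

\section{Proof of Theorem \ref{main}: passing a singular point}

Let $B$ be the union of all $f$-iterates of the sides of the rectangles. It has
zero area, and each of its points tends to $Z$ in forward or in backward time. A
point outside $B$ has an \emph{itinerary} $(i_t)_{t\in\mathbb Z}$, defined by
$f^tx\in P_{i_t}$.

Let $\Lambda$ be the union of the regular rectangles; on it $m$ is a constant
multiple of $dx\,dy$. By \eqref{flow}, a point that stays in a singular rectangle
for all positive, or for all negative, times lies on an axis. This has two
consequences. First, every point outside $B$ visits $\Lambda$ infinitely often in
both directions of time. Second, by compactness,
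\begin{equation}\label{near}
\text{$M\setminus\Lambda_N$ shrinks to $Z$ as $N\to\infty$, where }
\Lambda_N=\bigcup_{|t|\le N}f^t\Lambda .
\end{equation}

Let $\tau$ be the first return time to $\Lambda$ and $F=f^\tau$. Between
consecutive visits to $\Lambda$ the itinerary is a \emph{block}, that is, a path
$b=ie^nj$ with $i,j$ regular, $e$ singular and $n\ge0$. Put $\tau(b)=n+1$. An
orbit segment \emph{follows} a path if its successive steps start in the
corresponding rectangles $P_{ij}$.

\begin{lem}\label{branch}
Let $b$ be a block from $i$ to $j$, and let $(x_1,y_0)\in I_j\times J_i$. Exactly
one orbit segment follows $b$, starts at ordinate $y_0$ and ends at abscissa
$x_1$. Write its endpoints as $(X_b(x_1,y_0),y_0)$ and $(x_1,Y_b(x_1,y_0))$. Then,
with constants independent of $b$:
\begin{enumerate}
\item[(a)] $|\partial_xX_b|=|\partial_yY_b|$, and both
$|\partial_xX_b|+|\partial_yX_b|$ and $|\partial_xY_b|+|\partial_yY_b|$ are at
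most $\lambda^{-1}$;
\item[(b)] these four derivatives, $\log|\partial_xX_b|$, and every point of the
segment (in the flat metric) are Lipschitz functions of $(x_1,y_0)$;
\item[(c)] $|\partial_xX_b|\asymp\tau(b)^{-s-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tau=\tau(b)=1$ the map is linear and there is nothing to prove. Otherwise use
the coordinates of the quadrant, in which $P_e=[0,l_1]\times[0,l_2]$, and extend
them to $A^{-1}P_e\cup P_e\cup AP_e$. They differ from those of $P_i$ and $P_j$ by
translations and reflections, which do not affect the claims. By
Lemma~\ref{markov}(2),
\[
P_{ie}=[0,l_1/\lambda]\times J_i,\quad J_i\subset[l_2,\lambda l_2],\qquad
fP_{ej}=I_j\times[0,l_2/\lambda],\quad I_j\subset[l_1,\lambda l_1].
\]
A segment that follows $b$ is an orbit of \eqref{flow} of duration $\tau$.
Conversely, take an orbit of \eqref{flow} of duration $\tau$ from ordinate
$y_0\in J_i$ to abscissa $x_1\in I_j$. Its first and last steps are linear, so
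$y(1)\le l_2$ and $x(\tau-1)\le l_1$. Since $x$ increases and $y$ decreases, it
follows $b$.

Such an orbit lies on a hyperbola $xy=c$, so
\[
X_b=c/y_0,\qquad Y_b=c/x_1 .
\]
Its duration is given by
$\tau\log\lambda=\int_{c/y_0}^{x_1}\omega(x^2+c^2/x^2)\,dx/x$. Since $\omega=1$ on
the hyperbola beyond both endpoints, this equation reads
\begin{equation}\label{passage}
\Delta(c)-\log c=\tau\log\lambda-\log(x_1y_0),
\end{equation}
where
\[
\Delta(c)=\int_0^\infty\bigl(\omega(x^2+c^2/x^2)-1\bigr)\frac{dx}x
=\int_{\R}\bigl(\omega(2c\cosh2t)-1\bigr)\,dt .
\]
Put $\eta=-c\Delta'(c)\ge0$. The left side of \eqref{passage} decreases from
$+\infty$ to $-\infty$, so there is a unique solution $c$, and
\begin{equation}\label{dc}
d\log c=\frac{d\log(x_1y_0)}{1+\eta}.
\end{equation}
Consequently
\begin{equation}\label{der}
\partial_xX_b=\partial_yY_b=\frac{c}{(1+\eta)x_1y_0},\qquad
\partial_yX_b=-\frac{\eta}{1+\eta}\,\frac c{y_0^2},\qquad
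\partial_xY_b=-\frac{\eta}{1+\eta}\,\frac c{x_1^2}.
\end{equation}
If $c\ge r_0^2/2$, then $\Delta=\eta=0$ and $c=\lambda^{-\tau}x_1y_0$. If
$c<r_0^2/2$, each quantity in \eqref{der} has modulus at most $\lambda^{-4}/2$, by
the choice of $r_0$. This proves (a) and shows that $c$ is bounded.

The functions $\omega-1$, $u\omega'$ and $u^2\omega''$ are $O(u^{-\kappa})$, and
$K=\int_\R(2\cosh2t)^{-\kappa}dt$ is finite. By dominated convergence, as $c\to0$,
\[
c^\kappa\Delta\to K,\qquad c^\kappa\eta\to\kappa K,\qquad c\eta'=O(c^{-\kappa}).
\]
For large $\tau$, \eqref{passage} now gives $\eta\asymp c^{-\kappa}\asymp\tau$, and
(c) follows from \eqref{der}. Moreover $|c\eta'|\le C(1+\eta)$ for all $c$. So by
\eqref{dc} both $\log c$ and $\log(1+\eta)$ are uniformly Lipschitz in
$(x_1,y_0)$. With \eqref{der}, this proves (b) for the derivatives.

Finally, the point at time $t$ satisfies
$t\log\lambda=\int_{y(t)}^{y_0}\omega(y^2+c^2/y^2)\,dy/y$. The derivative of this
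integral in $\log c$ has modulus at most $\eta$, which is the corresponding
integral over $(0,\infty)$. As $\omega\ge1$ and $\omega=1$ at the initial point,
\[
|d\log y(t)|\le|d\log y_0|+\eta\,|d\log c|\le|d\log y_0|+|d\log(x_1y_0)| .
\]
Hence $\log y(t)$ and $\log x(t)=\log c-\log y(t)$ are uniformly Lipschitz. Since
$x(t)$ and $y(t)$ are bounded, (b) follows.
\end{proof}

The set of points following $b$ has flat area
$\iint|\partial_xX_b|\,dx_1dy_0\asymp\tau(b)^{-s-2}$. For each $n\geq1$ there are
boundedly many blocks with $\tau(b)=n$, and at least one. Therefore
\begin{equation}\label{tail}
m(\tau=n)\asymp n^{-s-2},\qquad m_n:=m(\tau>n)\asymp(n+1)^{-s-1}.
\end{equation}

\section{Proof of Theorem \ref{main}: the area of cylinders}

A \emph{word} $w=b_0\dots b_{n-1}$ is a sequence of blocks, each starting where
the previous one ends. Put $|w|=n$ and $\tau(w)=\sum\tau(b_k)$, and let $[w]$ be
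the set of points that follow $w$. A single regular symbol is a word of length
$0$. The visits $(x_k,y_k)$ to $\Lambda$ of a segment following $w$ are the
solutions of
\begin{equation}\label{system}
x_k=X_{b_k}(x_{k+1},y_k),\qquad y_{k+1}=Y_{b_k}(x_{k+1},y_k),\qquad 0\le k<n .
\end{equation}

Take a tangent vector at $(x_0,y_0)$ with slope $u_0\in[-1,1]$. Let $u_k$ be the
slope of its image at $(x_k,y_k)$, and let $\zeta_k$ be the ratio of the
horizontal components of its $k$-th and $(k+1)$-st images. Differentiating
\eqref{system} and omitting the index $b_k$, we get
\begin{equation}\label{slope}
\zeta_k=\frac{\partial_xX}{1-u_k\partial_yX},\qquad
u_{k+1}=\partial_xY+u_k\zeta_k\,\partial_yY .
\end{equation}
By Lemma~\ref{branch}(a) and induction,
\begin{equation}\label{cone}
|u_k|\le1,\qquad|\zeta_k|\le\lambda^{-1},\qquad
|\partial u_{k+1}/\partial u_k|=\zeta_k^2\le\lambda^{-2}.
\end{equation}

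\begin{lem}\label{words}
For each $(x_n,y_0)$ exactly one segment follows $w$. For two such segments, with
initial slopes $u_0,u_0'\in[-1,1]$, put
\[
\delta_k=\max\bigl(\lambda^{-k}|y_0-y_0'|,\ \lambda^{-k}|u_0-u_0'|,\
\lambda^{-(n-k)}|x_n-x_n'|\bigr).
\]
Then $|x_k-x_k'|\le\delta_k$, $|y_k-y_k'|\le\delta_k$ and
$\bigl|\log|\zeta_k/\zeta_k'|\bigr|\le C\delta_k$. Every two-sided infinite
sequence of consecutive blocks is followed by exactly one orbit.
\end{lem}

\begin{proof}
By Lemma~\ref{branch}(a), the right side of \eqref{system} is a
$\lambda^{-1}$-contraction of a product of intervals in the supremum norm. This
gives existence and uniqueness, in the finite and in the infinite case. Since
$\delta_{k\pm1}\le\lambda\delta_k$, the inequalities $|x_k-x'_k|\le\delta_k$ and
$|y_k-y_k'|\le\delta_k$ are preserved when the two contractions are iterated from
a common starting point. So they hold in the limit. Next, \eqref{slope},
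\eqref{cone} and Lemma~\ref{branch}(b) give
$|u_{k+1}-u'_{k+1}|\le\lambda^{-2}|u_k-u_k'|+C\delta_k$. Hence
$|u_k-u_k'|\le C\delta_k$, and the bound on $\zeta_k$ follows from \eqref{slope}
and Lemma~\ref{branch}(b).
\end{proof}

\begin{prop}\label{gibbs}
Let $\theta=\lambda^{-1/2}$. For every word $awv$, where any of the three parts
may have length $0$,
\[
\Bigl|\log\frac{m[awv]\;m[w]}{m[aw]\;m[wv]}\Bigr|\le C\theta^{|w|}.
\]
\end{prop}

\begin{proof}
Parametrize $[awv]$ by the final abscissa $x$ and the initial ordinate $y$. The
Jacobian of this parametrization is $\prod_k|\zeta_k|$, computed with $u_0=0$.
Write it as $\Phi\Psi$, where $\Phi$ collects the factors from $a$ and the first
half of $w$, and $\Psi$ collects the rest.

By Lemma~\ref{words} applied to $aw$, changing $(v,x)$ changes $\log\Phi$ by
$O(\theta^{|w|})$. By the same lemma applied to $wv$, changing $(a,y)$ changes
$\log\Psi$ by $O(\theta^{|w|})$. So for fixed $w$ the Jacobian equals
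$\Phi_a(y)\Psi_v(x)\exp O(\theta^{|w|})$, where $\Phi_a$ does not depend on $v$
and $\Psi_v$ does not depend on $a$. Integrating over the rectangle of parameters,
\[
m[awv]=\text{const}\int\Phi_a\,dy\int\Psi_v\,dx\cdot\exp O(\theta^{|w|}).
\]
The integrals cancel in the cross ratio.
\end{proof}

\section{Proof of Theorem \ref{main}: the mixing estimate}

We say that a function depends on the \emph{past} if it depends only on the
symbols $i_t$ with $t\le0$, and on the \emph{future} if it depends only on those
with $t\ge0$. The future of a point of $\Lambda$ is a sequence
$\xi=(b_0,b_1,\dots)$ of blocks. Give the space of such sequences the measure
induced by $m|_\Lambda$, which has full support, and the metric $\theta^n$, where
$n$ is the number of common initial blocks. Let $\mathcal L$ be the space of
complex Lipschitz functions on it, with norm $\|\cdot\|$.

The conditional probability that the past ends with the word $a$, given the future
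$\xi$, is
\[
\pi_a(\xi)=\lim_{n\to\infty}m[ab_0\dots b_n]/m[b_0\dots b_n].
\]
By Proposition~\ref{gibbs} the limit exists for every $\xi$. Where it is not zero,
$\pi_a\asymp m[a]$ and $\log\pi_a$ is Lipschitz uniformly in $a$. Thus
\begin{equation}\label{pi}
\|\pi_a\|\le C\,m[a].
\end{equation}
Summing over blocks $b$ and over words $a$, define
\[
R_n\phi(\xi)=\sum_{\tau(b)=n}\pi_b(\xi)\phi(b\xi),\qquad
T_n\phi(\xi)=\sum_{\tau(a)=n}\pi_a(\xi)\phi(a\xi).
\]
Put $R(z)=\sum_{n\ge1}z^nR_n$ and $R=R(1)$. Then $R$ is the transfer operator of
$F$, $R1=1$, and $\|R_n\|\le Cm(\tau=n)$. If $\phi$ and $v$ depend on the future
and vanish off $\Lambda$, then
$\int\phi\cdot v\circ f^n\,dm=\int T_n\phi\cdot v\,dm$. Splitting words into
blocks gives
\[
T(z):=\sum_{n\ge0}z^nT_n=(I-R(z))^{-1},\qquad|z|<1 .
\]
Let $\Pi\phi=m(\Lambda)^{-1}\int_\Lambda\phi\,dm$.

\begin{lem}\label{spectrum}
We have $\|R^n-\Pi\|\le C\vartheta^n$, and $I-R(z)$ is invertible for $|z|\le1$,
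$z\ne1$.
\end{lem}

\begin{proof}
Summing \eqref{pi} over the words of length $n$ gives
$\|R(z)^n\phi\|\le C\theta^n\|\phi\|+C\|\phi\|_{L^1}$. The unit ball of
$\mathcal L$ is compact in $L^1$. By Hennion's theorem \cite{H}, these two facts
imply that the essential spectral radius of $R(z)$ is at most $\theta$. The powers
of $R(z)$ are bounded, so only eigenvalues of modulus one need to be examined. For
$|z|<1$ there are none, since $\|R(z)\phi\|_\infty\le|z|\,\|\phi\|_\infty$.

Suppose that $R(z)\phi=z'\phi$ with $|z|=|z'|=1$ and $\phi\ne0$. Then
$z'\phi\circ F$ is a conditional expectation of $z^\tau\phi$ and has the same
$L^2$ norm. So $z^\tau\phi=z'\phi\circ F$ almost everywhere, and by continuity
everywhere. The graph is strongly connected, so the continuous invariant function
$|\phi|$ is constant. Evaluating at the sequence that repeats the regular loop
$i\to i$ gives $z'=z$. If $z=1$, then $\phi$ itself is invariant and hence
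constant.
\end{proof}

We use the following form of Wiener's lemma (\cite{BP} and \cite[\S4]{G1}; see also
\cite[Appendix~A]{G2}). \emph{Let $\mathcal A$ be the algebra of power series whose
coefficients lie in a Banach algebra and have norm $O(n^{-s-1})$. An element of
$\mathcal A$ that is invertible at every point of the closed unit disk has its
inverse in $\mathcal A$.}

\begin{prop}\label{renewal}
Put $c_n=m(\Lambda\cap f^{-n}\Lambda)/m(\Lambda)^2-1$. Then
$c_n-c_{n-1}=O(n^{-s-1})$ and $c_n\sim\sum_{j>n}m_j\asymp n^{-s}$. If $u,v\in L^1$
vanish off $\Lambda$, $u$ depends on the past and $v$ on the future, then for
$n\ge1$,
\begin{align}
\Bigl|\int u\cdot v\circ f^n\,dm-(1+c_n)\int u\,dm\int v\,dm\Bigr|
&\le Cn^{-s-1}\|u\|_{L^1}\|v\|_{L^1},\label{mixf}\\
\Bigl|\int_\Lambda u\cdot v\circ F^n\,dm-\frac1{m(\Lambda)}\int u\,dm\int v\,dm\Bigr|
&\le C\vartheta^n\|u\|_{L^1}\|v\|_{L^1}.\label{mixF}
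\end{align}
\end{prop}

\begin{proof}
Let $Q_n=\sum_{k>n}R_k$, so that $Q(z)=\sum_{n\ge0}z^nQ_n=(R-R(z))/(1-z)$. By
\eqref{tail}, $R(z)$ and $Q(z)$ belong to $\mathcal A$. Also $\int Q_n1\,dm=m_n$,
and $\sum_{n\ge0}m_n=1$ by Kac's formula. Put $L(z)=I-\Pi+(1-z)^{-1}\Pi$. Both
\begin{align*}
(I-R(z))L(z)&=(I-R(z))(I-\Pi)+Q(z)\Pi,\\
L(z)(I-R(z))&=(I-\Pi)(I-R(z))+\Pi Q(z)
\end{align*}
belong to $\mathcal A$, and they are invertible for $z\ne1$ by
Lemma~\ref{spectrum}. At $z=1$ they are triangular for the splitting
$\mathcal L=\ker\Pi\oplus\mathbb C1$, with the invertible diagonal entries $I-R$
and $1/m(\Lambda)$. By Wiener's lemma,
$T(z)\in L(z)\mathcal A\cap\mathcal AL(z)$. Hence $(1-z)T(z)$, $(I-\Pi)T(z)$ and
$T(z)(I-\Pi)$ belong to $\mathcal A$. The first fact gives
$c_n-c_{n-1}=O(n^{-s-1})$. The other two give $T_n=\Pi T_n\Pi+O(n^{-s-1})$, that
is,
\begin{equation}\label{Tn}
\Bigl\|T_n\phi-(1+c_n)\int\phi\,dm\Bigr\|\le C(n+1)^{-s-1}\|\phi\| .
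\end{equation}

Since $T(z)Q(z)1=(1-z)^{-1}$, we have $\sum_{j\le n}T_{n-j}Q_j1=1$. By \eqref{Tn},
\[
\sum_{j\le n}m_jc_{n-j}=\sum_{j>n}m_j+O(n^{-s-1}).
\]
The sequence $c_n$ converges, and this identity shows that its limit is $0$. So
$c_n=O(n^{-s})$. On the left side, the terms with $j>n/2$ add up to
$O(n^{-s-1}\sum_{l\le n}|c_l|)=o(n^{-s})$. In the other terms
$c_{n-j}=c_n+O(jn^{-s-1})$, and $\sum_{j\le n}jm_j=o(n)$. Therefore
$c_n=\sum_{j>n}m_j+o(n^{-s})$.

By linearity and density, it suffices to prove \eqref{mixf} and \eqref{mixF} when
$u$ is the indicator that the past ends with a word $a$. Conditioning on the future
replaces $u$ by $\pi_a$. Now apply \eqref{pi} together with \eqref{Tn},
respectively with Lemma~\ref{spectrum}.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

\subsection{Decay of correlations}
For $k\ge1$ let $t_k^\pm(x)$ be the $k$-th smallest $t\ge0$ with
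$f^{\pm t}x\in\Lambda$. On $\Lambda$ this is a sum of $k-1$ return times, so
\[
m(\Lambda\cap\{t_k^\pm>n\})\le k\,m(\tau>n/k)\le Ck^{s+2}(n+1)^{-s-1}.
\]
The map $f^{\pm n}$ sends $\{t_k^\pm=n\}$ into $\Lambda\cap\{t_{k+1}^\mp>n\}$. Also
$t_k^\pm\circ f^j\le N+t_{k+N}^\pm$ for $|j|\le N$. Hence
\begin{equation}\label{times}
\begin{aligned}
m(t_k^\pm>n)&\le Ck^{s+2}(n+1)^{-s},\\
m(\Lambda_N\cap\{t_k^\pm>n\})&\le C_Nk^{s+2}(n+1)^{-s-1}.
\end{aligned}
\end{equation}
Let $\mathcal P_k$, $\mathcal F_k$ and $\mathcal W_k$ be the $\sigma$-algebras
generated by the parts of the itinerary with $t\le t_k^+$, with $t\ge-t_k^-$, and
with $-t_k^-\le t\le t_k^+$, respectively. They increase with $k$.

\begin{lem}\label{cov}
Let $u$ be $\mathcal P_k$-measurable and $v$ be $\mathcal F_k$-measurable, with
$|u|,|v|\le1$. Then $|\Cor_n(v,u)|\le Ck^{s+2}n^{-s}$. If $u$ and $v$ vanish off
$\Lambda_N$, then
\[
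\Bigl|\Cor_n(v,u)-c_n\int u\,dm\int v\,dm\Bigr|\le C_Nk^{s+2}n^{-s-1}.
\]
\end{lem}

\begin{proof}
Put $u_i=u1_{\{t_k^+=i\}}$ and $v_j=v1_{\{t_k^-=j\}}$. For $i,j\le n/3$, apply
\eqref{mixf} to $u_i\circ f^{-i}$ and $v_j\circ f^j$ at time $n-i-j$. Since
$c_{n-i-j}=c_n+O((i+j)n^{-s-1})$, we get
\begin{equation}\label{pieces}
\Bigl|\Cor_n(v_j,u_i)-c_n\int u_i\,dm\int v_j\,dm\Bigr|\le
C(1+i+j)n^{-s-1}\|u_i\|_{L^1}\|v_j\|_{L^1}.
\end{equation}
The sum of these errors is $O(n^{-s})$. If $u$ and $v$ vanish off $\Lambda_N$, it
is $O(k^{s+2}n^{-s-1})$, because $\int_{\Lambda_N}t_k^\pm\,dm\le C_Nk^{s+2}$. The
remaining terms contribute at most
$C\int_{t_k^+>n/3}|u|\,dm+C\int_{t_k^->n/3}|v|\,dm$, which is bounded by
\eqref{times}.
\end{proof}

By Lemmas~\ref{words} and \ref{branch}(b), the atoms of $\mathcal W_k$ have flat
diameter at most $C\lambda^{-k}$. By Proposition~\ref{smooth},
\begin{equation}\label{osc}
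\text{$h\in C^\rho$ varies by at most $C\|h\|_{C^\rho}\vartheta^k$ on each atom of
$\mathcal W_k$.}
\end{equation}
Taking successive differences of $\E(h|\mathcal W_k)$, we write
\begin{equation}\label{tele}
h=\sum_{k\ge1}h^{(k)},\qquad h^{(k)}\text{ is $\mathcal W_k$-measurable},\qquad
\|h^{(k)}\|_\infty\le C\|h\|_{C^\rho}\vartheta^k .
\end{equation}
If $h$ has mean zero, so does each $h^{(k)}$. If $h\in\mathcal G$, then by
\eqref{near} it vanishes off some $\Lambda_N$. This set belongs to $\mathcal W_1$,
so every $h^{(k)}$ vanishes off it too. Apply Lemma~\ref{cov} to each pair
$h_1^{(k)},h_2^{(k')}$, with index $\max(k,k')$, and sum. This proves
Statement~(3).

\subsection{The Bernoulli property and Lyapunov exponents}
Let $U$ and $V$ range over the cylinders of the itinerary on the time intervals
$[-l,0]$ and $[0,l]$. Apply \eqref{pieces} with $k=1$, $u=1_U$ and $v=1_V$, sum
over $U,V,i,j$, and use \eqref{times} for the remaining terms. We get
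\[
\sum_{U,V}|m(U\cap f^{-n}V)-m(U)m(V)|\le Cn^{-s}
\]
uniformly in $l$. So the partition $\{P_i\}$ is weakly Bernoulli. It generates, by
Lemma~\ref{words}. The Friedman--Ornstein theorem \cite{FO} gives Statement~(1).

Let $\nu$ be an ergodic measure with $\nu(B)=0$, so that $\nu(\Lambda)>0$. By
\eqref{cone}, a horizontal vector at a point of $\Lambda$ grows by a factor of at
least $C^{-1}\lambda^n$ in $n$ returns. So one Lyapunov exponent of $\nu$ is at
least $\nu(\Lambda)\log\lambda$. The other is its negative, because $f$ preserves
area. Taking $\nu=m$ gives Statement~(2).

\subsection{Large deviations}
We use Rio's inequality \cite[Theorem 2.5]{R} in the following form. \emph{If
$\mathcal P\subset f^{-1}\mathcal P$, if $u$ is $\mathcal P$-measurable with mean
zero and $|u|\le1$, and if $q\ge1$, then}
\[
\|S_nu\|_{L^{2q}}^2\le4qn\sum_{j<n}\|\E(u\circ f^j|\mathcal P)\|_{L^q}.
\]
Let $\int h\,dm=0$, and take $u=h^{(k)}/\|h^{(k)}\|_\infty$ and
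$\mathcal P=\mathcal P_k$. Test $\E(u\circ f^j|\mathcal P_k)$ against its sign. By
Lemma~\ref{cov}, its $L^1$ norm is at most $Ck^{s+2}(j+1)^{-s}$. It is bounded by
$1$, so its $L^q$ norm is at most $Ck^{s+2}(j+1)^{-s/q}$. Summing over $k$ with
\eqref{tele}, we obtain for $q\ne s$
\begin{equation}\label{moment}
\int|S_nh|^{2q}\,dm\le C_q\|h\|_{C^\rho}^{2q}\,n^{2q-\min(q,s)}.
\end{equation}
Markov's inequality gives the upper bound in Statement~(5).

For the lower bound, let $P_e$ be a singular rectangle at $p$. Consider the points
whose first $n$ iterates lie in $P_e$. Each block $ie^lj$ with $l\ge2n$
contributes at least $n$ disjoint images of $[ie^lj]$ to this set. So by
Lemma~\ref{branch}(c) its measure is at least
$C^{-1}n\sum_{l\ge2n}l^{-s-2}\asymp n^{-s}$. On this set $S_nh/n\to h(p)$
uniformly, by \eqref{near}. This completes the proof of Statement~(5).

\subsection{The Central Limit Theorem}\label{CLT}
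Let $\int h\,dm=0$ and put $H=\sum_{j<\tau}h\circ f^j$ on $\Lambda$, so that $H$
has mean zero. If $h\in\mathcal G$, the number of non-zero terms in this sum is
bounded, and we set $p=\infty$. Otherwise $s>1$, so $\tau\in L^2$, and we set
$p=2$. Let $(b_k)_{k\in\mathbb Z}$ be the sequence of blocks of a point of
$\Lambda$, and let $\E_k$ be the conditional expectation given $(b_j)_{j\le k}$.
By \eqref{osc}, $H\in L^p$ and
\[
\|H-\E(H|b_{-k},\dots,b_k)\|_{L^p}\le C\vartheta^k .
\]
Together with \eqref{mixF}, this shows that the terms of
\[
G=-\sum_{n\ge0}\E_{-1}(H\circ F^n)+\sum_{n<0}\bigl(H\circ F^n-\E_{-1}(H\circ F^n)\bigr)
\]
decay exponentially in $L^p$. We obtain Gordin's decomposition
\[
H=D+G\circ F-G,\qquad D=\sum_{n\in\mathbb Z}(\E_0-\E_{-1})(H\circ F^n)\in L^p .
\]
On $M$ put $d=D1_\Lambda$ and $g(x)=G(f^tx)-S_th(x)$, where $t=t_1^+(x)$. Checking
separately on $\Lambda$ and off $\Lambda$, we find
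\[
h=d+g\circ f-g .
\]
The function $d\in L^2$ is $f^{-1}\mathcal P_1$-measurable and
$\E(d|\mathcal P_1)=0$. So $(d\circ f^n)$ is a stationary ergodic sequence of
martingale differences. By the martingale Central Limit Theorem \cite{Bi},
$S_nd/\sqrt n$ converges in law to $N(0,\sigma^2)$ with $\sigma^2=\int d^2\,dm$.

For any measurable $g$, the ratio $(g\circ f^n-g)/\sqrt n$ tends to $0$ in measure.
Hence $S_nh/\sqrt n$ has the same limit law, and $\sigma=0$ whenever $h$ is a
coboundary. Conversely, if $\sigma=0$ then $d=0$ and $h$ is a coboundary.

It remains to prove \eqref{GK}. By Statement~(3) the series converges absolutely,
so its sum is $\lim n^{-1}\int(S_nh)^2\,dm$. If $h\in\mathcal G$, this limit is
$\sigma^2$ because $g$ is bounded. If $s>1$, it is $\sigma^2$ because
$(S_nh)^2/n$ is uniformly integrable, by \eqref{moment} with $1<q<s$. This proves
Statement~(4).

\subsection{The measure of maximal entropy}
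Let $\Sigma$ be the subshift of finite type defined by the arrows. It is mixing by
Lemma~\ref{markov}. Let $\Sigma^*$ be the set of sequences with infinitely many
regular symbols in both directions. By Lemma~\ref{words}, each such sequence is
followed by exactly one orbit. This orbit does not tend to $Z$ in either direction,
so it avoids $B$. Thus the itinerary is a Borel conjugacy between
$f|_{M\setminus B}$ and the shift on $\Sigma^*$.

By Poincar\'e recurrence, an ergodic measure carried by $B$ or by
$\Sigma\setminus\Sigma^*$ sits at a fixed point. So the ergodic measures of
positive entropy of $f$ and of $\Sigma$ correspond to each other. By Parry's
theorem \cite{P}, $\Sigma$ has a unique measure of maximal entropy, and it is a
mixing Markov measure of full support. Hence $f$ has a unique measure of maximal
entropy $\nu$. It is Bernoulli by \cite{FO}, and its exponents are non-zero as
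shown above.

Let $N_n^\pm$ be the number of regular symbols among $i_0,\dots,i_{\pm n}$.
Multiplying some columns of an irreducible stochastic matrix by a number in $(0,1)$
makes its spectral radius less than $1$. Therefore
$\int\vartheta^{N_n^\pm}d\nu$ decays exponentially. By \eqref{osc}, so does
\[
\|h-\E_\nu(h|i_{-n},\dots,i_n)\|_{L^2(\nu)},\qquad h\in C^\rho .
\]
A mixing finite Markov chain satisfies the analogue of \eqref{mixF}. Exponential
decay of correlations follows by approximating both observables. Gordin's
decomposition from Section~\ref{CLT} now applies directly, with $F=f$, $H=h$ and
$p=2$, and gives the CLT. This proves Statement~(6) and completes the proof of
Theorem~\ref{main}.\qed

\begin{rem}\label{boundary}
If $M$ has boundary, start from the closed surface of the same genus, and add to
$Z$ one periodic point of $A$ for each boundary circle. At these points take
$\omega\equiv1$ and use $(r^2,\varphi)$ as coordinates, which replaces each point
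by a circle. Both $\Omega$ and $xy=\frac12r^2\sin2\varphi$ are smooth up to this
circle, and Moser's theorem holds with boundary \cite{Ba}. For the new blocks
$\Delta=0$, so their area is exponentially small and \eqref{tail} is unchanged.
Parts (a) and (b) of Lemma~\ref{branch} hold in the new coordinates, because the
proof controls $\log x(t)$ and $\log y(t)$, and hence $\varphi$. The boundary
circles carry no entropy. The rest of the proof is the same, with $\mathcal G$ the
class of functions vanishing near the slowed points and near $\partial M$, and with
$p$ a slowed point in Statement~(5).
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} A. Banyaga, \emph{Formes-volume sur les vari\'et\'es \`a bord},
Enseign. Math. 20 (1974), 127--131.

\bibitem{Bi} P. Billingsley, \emph{The Lindeberg--L\'evy theorem for martingales},
Proc. Amer. Math. Soc. 12 (1961), 788--792.

\bibitem{BP} S. Bochner and R. S. Phillips, \emph{Absolutely convergent Fourier
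expansions for non-commutative normed rings}, Ann. of Math. 43 (1942), 409--418.

\bibitem{BT} H. Bruin and D. Terhesiu, \emph{Regular variation and rates of mixing
for infinite measure preserving almost Anosov diffeomorphisms}, arXiv:1707.09221.

\bibitem{DP} D. Dolgopyat and Ya. Pesin, \emph{Every compact manifold carries a
completely hyperbolic diffeomorphism}, Ergodic Theory Dynam. Systems 22 (2002),
409--435.

\bibitem{EL} P. Eslami and C. Liverani, \emph{Mixing rates for symplectic almost
Anosov maps}, arXiv:2003.07551.

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston
sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{FO} N. Friedman and D. Ornstein, \emph{On isomorphism of weak Bernoulli
transformations}, Adv. Math. 5 (1970), 365--394.

\bibitem{GK} M. Gerber and A. Katok, \emph{Smooth models of Thurston's
pseudo-Anosov maps}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 173--204.

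\bibitem{Go} M. I. Gordin, \emph{The central limit theorem for stationary
processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

\bibitem{G1} S. Gou\"ezel, \emph{Sharp polynomial estimates for the decay of
correlations}, Israel J. Math. 139 (2004), 29--65.

\bibitem{G2} S. Gou\"ezel, \emph{Berry--Esseen theorem and local limit theorem for
non uniformly expanding maps}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005),
997--1024.

\bibitem{H} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux
noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993), 627--634.

\bibitem{K} A. Katok, \emph{Bernoulli diffeomorphisms on surfaces}, Ann. of Math.
110 (1979), 529--547.

\bibitem{LM} C. Liverani and M. Martens, \emph{Convergence to equilibrium for
intermittent symplectic maps}, Comm. Math. Phys. 260 (2005), 527--556.

\bibitem{Me} I. Melbourne, \emph{Large and moderate deviations for slowly mixing
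dynamical systems}, Proc. Amer. Math. Soc. 137 (2009), 1735--1741.

\bibitem{MN} I. Melbourne and M. Nicol, \emph{Large deviations for nonuniformly
hyperbolic systems}, Trans. Amer. Math. Soc. 360 (2008), 6661--6676.

\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer.
Math. Soc. 120 (1965), 286--294.

\bibitem{PY} J. Palis and J.-C. Yoccoz, \emph{Non-uniformly hyperbolic horseshoes
arising from bifurcations of Poincar\'e heteroclinic cycles}, Publ. Math. IH\'ES
110 (2009), 1--217.

\bibitem{P} W. Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math. Soc. 112
(1964), 55--66.

\bibitem{PSS} Ya. Pesin, S. Senti and F. Shahidi, \emph{Area preserving surface
diffeomorphisms with polynomial decay of correlations are ubiquitous},
arXiv:2003.08503.

\bibitem{PSZ} Ya. Pesin, S. Senti and K. Zhang, \emph{Thermodynamics of the Katok
map}, Ergodic Theory Dynam. Systems 39 (2019), 764--794.

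\bibitem{R} E. Rio, \emph{Th\'eorie asymptotique des processus al\'eatoires
faiblement d\'ependants}, Springer, 2000.

\bibitem{S} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math.
150 (2002), 629--653.

\bibitem{V} D. Veconi, \emph{Polynomial decay of correlations of pseudo-Anosov
diffeomorphisms}, arXiv:2504.08162.

\end{thebibliography}

\end{document}
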